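# On the Hardy Number of Arbitrary Planar Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the planar domains $\Omega$ such that every holomorphic map of the unit disc into $\Omega$ belongs to a given Hardy or weighted Bergman space. Nothing is assumed about connectivity or boundary regularity, and the critical exponent is included. The criterion uses an extremal distance in which the competing metrics are those satisfying Hardy's inequality. It rests on an exact identity between this distance and the Green energy. As a consequence, a $K$-quasiconformal map of the plane changes the Hardy number of any domain by a factor of at most $K^2$, and this factor is attained for every value of the Hardy number. This solves a problem of Kim and Sugawa. For the Koenigs domains of quasiconformally conjugate parabolic self-maps of the disc, the best factor is $K$.

## 1. Introduction

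The *Hardy number* of a domain $\Omega\subseteq\mathbb C$, introduced by Hansen [12], is
$$\mathrm h(\Omega)=\sup\big(\{0\}\cup\{p>0:\operatorname{Hol}(\mathbb D,\Omega)\subseteq H^p\}\big)\in[0,+\infty].$$
The basic problem about it is to decide from the shape of $\Omega$ whether $\operatorname{Hol}(\mathbb D,\Omega)\subseteq H^p$.

For simply connected domains, the Hardy number can be computed from the hyperbolic distance or from extremal distance; see Karafyllia [14, 15, 16]. For general domains, it was expressed through harmonic measure by Essén [10] and by Kim and Sugawa [17], and through the Green function by Betsakos and Cruz-Zamorano [5]. These quantities still have to be estimated, and the classical conformal invariants no longer control them. For instance, Contreras, Cruz-Zamorano and Rodríguez-Piazza [7] showed that the hyperbolic distance computes the Bergman number, which can be infinite when the Hardy number is zero [5]. They also pointed out that no criterion was known for the covering map of a general domain to lie in a given Bergman space.

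Multiply connected domains have therefore been treated class by class. Our starting point is the work of Contreras, Cruz-Zamorano, Kourou and Rodríguez-Piazza [6]. Using a precise capacity estimate, they proved that $\mathrm h(\Omega)\ge1/2$ if $\Omega$ is a *Koenigs domain* (that is, $\Omega+1\subseteq\Omega$) and is *regular* (that is, $\mathbb C\setminus\Omega$ is non-polar). The lack of a general method is visible in the problem that closes [17]. Kim and Sugawa ask how $\mathrm h(\Omega)$ and $\mathrm h(f(\Omega))$ are related when $f$ is a quasiconformal map of the plane, and they note that even the invariance of the condition $\mathrm h(\Omega)>0$ is unclear.

We develop a length–area method that is exact in every domain. Fix a smooth function $V\ge0$ on $\Omega$, which will be zero in everything concerning Hardy spaces, and put
$$\mathcal E(\varphi)=\int_\Omega\big(|\nabla\varphi|^2+V\varphi^2\big)\,dA .$$
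A locally bounded Borel function $\rho\ge0$ on $\Omega$ is a *Hardy metric* if
$$\int_\Omega\rho^2\varphi^2\,dA\le\mathcal E(\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\Omega).\tag{1.1}$$
A *plate* is a non-empty relatively closed subset of $\Omega$ that is a union of non-degenerate continua. For disjoint plates $X,Y$, let $d_\rho(X,Y)$ be the infimum of $\int_\gamma\rho\,|dz|$ over the rectifiable curves $\gamma$ joining them in $\Omega$, and define
$$\Lambda(X,Y)=\sup\{d_\rho(X,Y):\rho\text{ is a Hardy metric}\}.$$
We also set $\Lambda(X,\emptyset)=+\infty$.

**Theorem 1.1.** *Let $\Omega\subseteq\mathbb C$ be a domain, let $X\subset\Omega$ be a compact plate (for instance, a closed disc), and let $0<p<+\infty$. For large $R$, put $Y_R=\{z\in\Omega:|z|\ge R\}$ and $\Lambda(R)=\Lambda(X,Y_R)$.*

*(a) Take $V=0$. Then $\operatorname{Hol}(\mathbb D,\Omega)\subseteq H^p$ if and only if*
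$$\int^{+\infty}R^{p-1}e^{-\Lambda(R)}\,dR<+\infty.\tag{1.2}$$
*In particular,*
$$\mathrm h(\Omega)=\liminf_{R\to+\infty}\frac{\Lambda(R)}{\log R}.$$

*(b) Suppose that $\Omega$ is hyperbolic, with hyperbolic density $\lambda_\Omega$ of curvature $-1$. Let $\alpha>-1$ and take $V=(\alpha+1)(\alpha+2)\lambda_\Omega^2$. Then $\operatorname{Hol}(\mathbb D,\Omega)$ is contained in the weighted Bergman space $A^p_\alpha$ if and only if (1.2) holds.*

Like extremal length, $\Lambda$ is defined by a variational problem that can be transported by quasiconformal maps. This leads to a complete answer to the question of Kim and Sugawa.

**Theorem 1.2.** *Let $f\colon\mathbb C\to\mathbb C$ be $K$-quasiconformal. For every domain $\Omega\subseteq\mathbb C$,*
$$K^{-2}\,\mathrm h(\Omega)\le\mathrm h(f(\Omega))\le K^2\,\mathrm h(\Omega).\tag{1.3}$$
*Conversely, if $0<p<+\infty$ and $p/K^2\le q\le K^2p$, then there are a domain $\Omega$ and a $K$-quasiconformal map $f$ of $\mathbb C$ with $\mathrm h(\Omega)=p$ and $\mathrm h(f(\Omega))=q$.*

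Both results come from an identity in potential theory. Suppose that $\Omega$ is regular or that $V\not\equiv0$, so that $-\Delta+V$ has a Green function $G$. Write $I(\mu,\nu)=\iint G\,d\mu\,d\nu$ and $I(\mu)=I(\mu,\mu)$, and set
$$\kappa(X,Y)=\sup\frac{I(\mu,\nu)}{\sqrt{I(\mu)I(\nu)}},$$
where $\mu$ and $\nu$ run over the non-zero positive measures of finite energy carried by $X$ and $Y$, respectively. Let $\mathcal H$ be the completion of $C_c^\infty(\Omega)$ in the norm $\mathcal E^{1/2}$. For positive $\varphi\in\mathcal H$, consider the weighted extremal length
$$\operatorname{EL}_\varphi(X,Y)=\sup_\rho\frac{d_\rho(X,Y)^2}{\int_\Omega\rho^2\varphi^2\,dA}.$$
Here $\rho\ge0$ is any locally bounded Borel function for which the denominator is positive and finite.

**Theorem 1.3.** *Suppose that $\Omega$ is regular or that $V\not\equiv0$. For any disjoint plates $X,Y\subset\Omega$,*

*(a)* $\displaystyle \kappa(X,Y)=\frac1{\cosh\Lambda(X,Y)}$;

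*(b)* $\displaystyle \Lambda(X,Y)^2=\inf\{\mathcal E(\varphi)\operatorname{EL}_\varphi(X,Y):\varphi\in\mathcal H,\ \varphi>0\}$.

Thus one metric gives a lower bound for $\Lambda$, one test function gives an upper bound, and neither method loses anything.

The proof uses ideas from the theory of Schrödinger operators. The exponential weight in Lemma 3.1 is Agmon's device [2]. Lemma 3.2 modifies the supersolution construction of Devyver, Fraas and Pinchover [9]: their geometric mean is replaced by a mean adapted to the two plates. Asymptotic formulas with the product structure of (b) were found for periodic and ergodic potentials by Schroeder [20] and Rueß [19]. To our knowledge, the exact identities above are new.

Section 2 collects known facts. We prove Theorem 1.3 in Section 3, Theorem 1.1 in Section 4, and Theorem 1.2 in Section 5. Section 6 treats Koenigs domains and discrete iteration.

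**Notation.** The letters $c$ and $C$ denote positive constants that may change from line to line. We write $u\asymp v$ if $cv\le u\le Cv$.

## 2. Preliminaries

**2.1. Green potentials.** Put $L=-\Delta+V$, and assume that $\Omega$ is regular or $V\not\equiv0$. The Green function is the minimal positive solution of $LG(\cdot,w)=\delta_w$. It is symmetric, and it is the increasing limit of the Green functions of a smooth exhaustion of $\Omega$. The potential $G\mu$ of a non-zero positive measure is positive and lower semicontinuous. Unless it is identically infinite, it is smooth wherever $\mu$ has a smooth density.

We use the following standard facts; see [11, Chapters 1 and 2] and [3, Chapters 5 and 7]. Elements of $\mathcal H$ are always taken quasi-continuous, and $\mathcal E(\cdot,\cdot)$ is the inner product of $\mathcal H$.

**(P1)** The space $\mathcal H$ embeds continuously in $W^{1,2}_{\rm loc}(\Omega)$ and contains all compactly supported $W^{1,2}$ functions. If $w\in W^{1,2}_{\rm loc}$, $\mathcal E(w)<+\infty$, and $|w|$ is dominated by an element of $\mathcal H$, then $w\in\mathcal H$.

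**(P2)** A positive Radon measure $\mu$ has finite energy if and only if $\varphi\mapsto\int\varphi\,d\mu$ is bounded on $C_c^\infty(\Omega)$ in the norm of $\mathcal H$. In that case $\mu$ does not charge polar sets, $G\mu\in\mathcal H$, and $\mathcal E(G\mu,w)=\int w\,d\mu$ for all $w\in\mathcal H$. In particular, $\mathcal E(G\mu,G\nu)=I(\mu,\nu)$.

**(P3)** If $\mu$ is positive with finite energy and $X$ is a plate, there is a positive measure $\mu^X$ of finite energy, carried by $X$, such that $G\mu^X=G\mu$ on $X$. It is called the *balayage* of $\mu$ onto $X$.

For a general closed set, the equality in (P3) holds outside a polar set. For a plate it holds everywhere. Indeed, a non-degenerate continuum is non-thin at each of its points, and a potential is locally the sum of a superharmonic function and a continuous one.

By Fatou's lemma, an inequality of the form (1.1) extends to all $\varphi\in\mathcal H$. Also, if $\rho\ge0$ is locally bounded and Borel, then
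$$\psi_\rho(z)=\min\{d_\rho(X,z),\,d_\rho(X,Y)\}\tag{2.1}$$
is locally Lipschitz and satisfies $|\nabla\psi_\rho|\le\rho$ almost everywhere. It equals $0$ on $X$ and $d_\rho(X,Y)$ on $Y$.

**2.2. Hardy and Bergman spaces.** For $\alpha>-1$, the space $A^p_\alpha$ consists of the holomorphic functions $F$ on $\mathbb D$ with $\int_{\mathbb D}|F|^p(1-|z|)^\alpha dA<+\infty$. We write $A^p_{-1}=H^p$. By subordination, a hyperbolic domain satisfies $\operatorname{Hol}(\mathbb D,\Omega)\subseteq A^p_\alpha$ if and only if its universal covering map belongs to $A^p_\alpha$. A non-regular domain has Hardy number zero; see [6, Section 2.2].

**Theorem A** ([22, Theorem 1], [21, Lemma 2.3]; see also [5, Section 2]). *Let $p>0$ and $\alpha\ge-1$. A holomorphic function $F$ on $\mathbb D$ belongs to $A^p_\alpha$ if and only if*
$$\int_{\mathbb D}|F|^{p-2}|F'|^2\Big(\log\frac1{|z|}\Big)^{\alpha+2}dA<+\infty .$$

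For $s\ge1$, the Green function of $-\Delta+s(s-1)\lambda_{\mathbb D}^2$ in $\mathbb D$ with pole at $0$ is
$$Q_s(z)=\frac1{4\pi}\int_0^1\big(x(1-x)\big)^{s-1}\Big(x+\frac{|z|^2}{1-|z|^2}\Big)^{-s}dx;$$
see [13, Chapter 1]. It has a logarithmic pole at $0$, and $Q_s(z)\asymp(\log(1/|z|))^s$ outside each neighbourhood of $0$.

**2.3. Quasiconformal maps.** For the following facts we refer to [4, Chapter 3]. Let $f\colon\Omega\to\Omega'$ be a $K$-quasiconformal homeomorphism, and let $w\in W^{1,2}_{\rm loc}(\Omega')$ be continuous. Then $w\circ f\in W^{1,2}_{\rm loc}(\Omega)$, and for every Borel function $k\ge0$,
$$\int_\Omega|\nabla(w\circ f)|^2\,(k\circ f)\,dA\le K\int_{\Omega'}|\nabla w|^2\,k\,dA.\tag{2.2}$$
A domain is non-regular exactly when there are test functions that tend to $1$ almost everywhere and whose Dirichlet integrals tend to $0$. By (2.2), regularity is quasiconformally invariant.

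If $f$ is a $K$-quasiconformal map of $\mathbb C$ with $f(0)=0$, then
$$\max_{|z|\le R}|f|\le CR^K\quad(R\ge1),\qquad \max_{|z|\le R}|f|\le C\min_{|z|=R}|f|\quad(R>0).\tag{2.3}$$

## 3. Proof of Theorem 1.3

We need two lemmas. The first shows that a Hardy metric forces the mutual energy to be small. It is stated for Sobolev functions because of its use in Section 5.

**Lemma 3.1.** *Let $\psi\colon\Omega\to[0,\ell]$ be a continuous function in $W^{1,2}_{\rm loc}$, with $\psi=0$ on $X$ and $\psi=\ell$ on $Y$. Suppose that $\int|\nabla\psi|^2\varphi^2dA\le\mathcal E(\varphi)$ for all $\varphi\in C_c^\infty(\Omega)$. If $\mu$ and $\nu$ are differences of positive measures of finite energy carried by $X$ and $Y$, respectively, then*
$$|I(\mu,\nu)|\cosh\ell\le\sqrt{I(\mu)I(\nu)}.$$

*Proof.* For $\varphi\in C_c^\infty(\Omega)$, put $M\varphi=e^{-2\psi}\varphi\in\mathcal H$. The hypothesis gives $\mathcal E(M\varphi)^{1/2}\le3\,\mathcal E(\varphi)^{1/2}$, so $M$ extends to a bounded operator on $\mathcal H$. Expanding the gradients, we find
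$$\mathcal E(\varphi,M\varphi)=\mathcal E(e^{-\psi}\varphi)-\int_\Omega|\nabla\psi|^2(e^{-\psi}\varphi)^2dA\ge0 .$$
Hence $\mathcal E(w,Mw)\ge0$ for all $w\in\mathcal H$. By (P2), first for test functions and then by density,
$$\mathcal E(G\mu,Mw)=\mathcal E(G\mu,w),\qquad\mathcal E(G\nu,Mw)=e^{-2\ell}\mathcal E(G\nu,w).$$
Taking $w=G\mu-xG\nu$ with $x\in\mathbb R$, we obtain
$$I(\mu)-x(1+e^{-2\ell})I(\mu,\nu)+x^2e^{-2\ell}I(\nu)\ge0 .$$
The discriminant of this polynomial is non-positive, which is the assertion. ∎

Applying the lemma to the functions (2.1), and taking the supremum over Hardy metrics, gives
$$|I(\mu,\nu)|\cosh\Lambda(X,Y)\le\sqrt{I(\mu)I(\nu)}.\tag{3.1}$$

The second lemma builds a Hardy metric from two supersolutions. Given $\ell>0$, write $a=\sinh\ell$ and $b=\cosh\ell$, and define
$$N(t)=\begin{cases}at,&0\le t\le1/b,\\ \sqrt{a^2-(t-b)^2},&1/b\le t\le b,\\ a,&t\ge b.\end{cases}$$
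The graph of $N$ is a circular arc continued by its tangents at both ends. Thus $N$ is concave and of class $C^{1,1}$, with $N'\ge0$ and $N-tN'\ge0$. On $(1/b,b)$ we have $N''=-a^2/N^3$. Put
$$\Psi(t)=\int_{1/b}^t\frac{a\,dx}{N(x)^2},\qquad 1/b\le t\le b.$$
Then
$$\Psi(b)=\operatorname{artanh}\frac{b-1/b}{a}=\operatorname{artanh}\frac ab=\ell.\tag{3.2}$$

**Lemma 3.2.** *Let $u,v\colon\Omega\to(0,+\infty]$ be lower semicontinuous. Suppose that $u$ is smooth with $Lu\ge0$ on $\Omega\setminus X$, and that $v$ is smooth with $Lv\ge0$ on $\Omega\setminus Y$. If $b>0$ and*
$$u>bv\ \text{ on }X,\qquad v>bu\ \text{ on }Y,$$
*then $\cosh\Lambda(X,Y)\ge b$.*

*Proof.* We may assume that $b=\cosh\ell>1$. By semicontinuity, the two inequalities persist in neighbourhoods of $X$ and $Y$.

On $\Omega\setminus(X\cup Y)$, put $t=v/u$ and $\Phi=uN(t)$. Then $\Phi=av$ near $X$ and $\Phi=au$ near $Y$. So $\Phi$ extends to a positive function of class $C^{1,1}_{\rm loc}$ on $\Omega$. Define
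$$\rho=\frac{a|\nabla t|}{N(t)^2}\quad\text{where }1/b<t<b,\qquad\rho=0\quad\text{elsewhere}.$$
This function is locally bounded and vanishes near $X\cup Y$.

Almost everywhere off $X\cup Y$, the chain rule gives
$$L\Phi=\big(N(t)-tN'(t)\big)Lu+N'(t)Lv-uN''(t)|\nabla t|^2\ge\rho^2\Phi .$$
Near $X\cup Y$, the inequality $L\Phi\ge\rho^2\Phi$ holds by hypothesis. Integrating by parts, we get for every $\varphi\in C_c^\infty(\Omega)$
$$\mathcal E(\varphi)=\int_\Omega\frac{L\Phi}{\Phi}\varphi^2dA+\int_\Omega\Phi^2\Big|\nabla\frac\varphi\Phi\Big|^2dA\ge\int_\Omega\rho^2\varphi^2dA .$$
Hence $\rho$ is a Hardy metric.

Every curve from $X$ to $Y$ contains a subarc along which $t$ passes from $1/b$ to $b$, staying strictly between these values except at the endpoints. There $\rho=|\nabla\Psi(t)|$. By (3.2), $d_\rho(X,Y)\ge\ell$. ∎

**Proof of Theorem 1.3.** Write $\kappa=\kappa(X,Y)$ and $\Lambda=\Lambda(X,Y)$. Since plates are non-polar, $\kappa>0$.

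(a) By (3.1), $\cosh\Lambda\le1/\kappa$. For the converse, fix $0<b<1/\kappa$. Let $\mu_0=\nu_0$ be a non-zero positive measure with density in $C_c^\infty(\Omega)$, and define
$$\mu_{n+1}=(\nu_n)^X,\qquad\nu_{n+1}=(\mu_n)^Y,\qquad n\ge0 .$$
For $n\ge1$, (P3) and the definition of $\kappa$ give
$$I(\mu_{n+1})=I(\mu_{n+1},\nu_n)\le\kappa\sqrt{I(\mu_{n+1})I(\nu_n)}.$$
Thus $I(\mu_{n+1})^{1/2}\le\kappa I(\nu_n)^{1/2}$, and likewise $I(\nu_{n+1})^{1/2}\le\kappa I(\mu_n)^{1/2}$. It follows that $\sum b^n\mu_n$ and $\sum b^n\nu_n$ have finite energy. Let $u$ and $v$ be their potentials.

Off $X$, the function $u$ is smooth and $Lu=\mu_0\ge0$. The same holds for $v$ off $Y$. By (P3),
$$u=G\mu_0+bv>bv\ \text{ on }X,\qquad v=G\nu_0+bu>bu\ \text{ on }Y.$$
Lemma 3.2 yields $\cosh\Lambda\ge b$. Letting $b\to1/\kappa$ proves (a).

(b) Let $\rho$ be a Hardy metric with $d_\rho(X,Y)>0$. By (2.1), $\rho$ does not vanish almost everywhere. For positive $\varphi\in\mathcal H$ we therefore have $0<\int\rho^2\varphi^2dA\le\mathcal E(\varphi)$. This shows that $\Lambda^2\le\mathcal E(\varphi)\operatorname{EL}_\varphi(X,Y)$.

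For the opposite inequality, take non-polar compact sets $X_0\subseteq X$ and $Y_0\subseteq Y$, and put $\kappa_0=\kappa(X_0,Y_0)$. The positive measures of energy at most $1$ on a compact set form a weak\* compact family, and $G$ is continuous on $X_0\times Y_0$. Hence there are positive measures $\mu$ on $X_0$ and $\nu$ on $Y_0$ with
$$I(\mu)=I(\nu)=1,\qquad I(\mu,\nu)=\kappa_0.$$
Their potentials $u=G\mu$ and $v=G\nu$ are distinct, so $\kappa_0<1$. Write $1/\kappa_0=b=\cosh\ell$ and $a=\sinh\ell$. By monotone convergence and (a), we can choose $X_0,Y_0$ so that $\ell$ is arbitrarily close to $\Lambda$. It therefore suffices to find $\varphi$ with $\mathcal E(\varphi)\operatorname{EL}_\varphi(X,Y)\le\ell^2$.

Varying $\mu$ to $(1+\varepsilon k)\mu$, with $k$ a bounded Borel function, shows that $v=\kappa_0u$ holds $\mu$-almost everywhere. The function $w=(\kappa_0u-v)^+$ then satisfies
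$$\mathcal E(w)=\mathcal E(\kappa_0u-v,w)=-\int w\,d\nu\le0,$$
so $w=0$. The same argument applies with $u$ and $v$ interchanged. Thus $t=v/u$ satisfies
$$1/b\le t\le b,\qquad t=1/b\quad\mu\text{-a.e.},\qquad t=b\quad\nu\text{-a.e.}$$

Set
$$\varphi=uN(t)=\sqrt{2buv-u^2-v^2},\qquad J=u\nabla v-v\nabla u,\qquad W=\int_\Omega\frac{|J|^2}{\varphi^2}\,dA .$$
Since $\varphi\asymp u\asymp v$, the number $W$ is finite. Direct computation gives
$$|\nabla\varphi|^2=2b\,\nabla u\cdot\nabla v-|\nabla u|^2-|\nabla v|^2+a^2|J|^2/\varphi^2 .$$
Hence $\varphi\in\mathcal H$ by (P1), and
$$\mathcal E(\varphi)=2b\kappa_0-2+a^2W=a^2W.$$

Now let $\psi\in W^{1,2}_{\rm loc}$ be bounded and quasi-continuous, with $\varphi\nabla\psi\in L^2$. Suppose that $\psi=0$ $\mu$-almost everywhere and that $\psi$ equals a constant $d$ $\nu$-almost everywhere. Then $u\psi,v\psi\in\mathcal H$ by (P1), and (P2) gives
$$\int_\Omega J\cdot\nabla\psi\,dA=\mathcal E(v,u\psi)-\mathcal E(u,v\psi)=\int u\psi\,d\nu-\int v\psi\,d\mu=\frac db.\tag{3.3}$$
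We apply this twice. For $\psi=\Psi(t)$ we have $\nabla\psi=aJ/\varphi^2$ and $d=\ell$, so $abW=\ell$. For $\psi=\psi_\rho$, where $\int\rho^2\varphi^2dA<+\infty$, the Cauchy–Schwarz inequality gives
$$d_\rho(X,Y)^2\le b^2W\int_\Omega\rho^2\varphi^2dA.$$
Therefore $\mathcal E(\varphi)\operatorname{EL}_\varphi(X,Y)\le a^2b^2W^2=\ell^2$. ∎

**Remark 3.3.** Theorem 1.3 recovers the Green function itself. Let $X_\varepsilon$ and $Y_\varepsilon$ be the closed discs of radius $\varepsilon$ about distinct points $z,w\in\Omega$. Probability measures on them have mutual energy $G(z,w)+o(1)$, and the least energy on either disc is $(2\pi)^{-1}\log(1/\varepsilon)+O(1)$. Hence
$$G(z,w)=\frac1\pi\lim_{\varepsilon\to0}e^{-\Lambda(X_\varepsilon,Y_\varepsilon)}\log\frac1\varepsilon .$$

## 4. Proof of Theorem 1.1

In the two lemmas below, $\Omega$ is unbounded, contains $0$, and has a Green function for $L$. Fix a probability measure $\mu$ of finite energy on the compact plate $X$. Let $u=G\mu$, extended by zero outside $\Omega$, and put
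$$m(R)=\frac1{2\pi}\int_0^{2\pi}u(Re^{i\theta})\,d\theta>0 .$$
Choose a relatively compact subdomain $U$ of $\Omega$ containing $X\cup\{0\}$. Harnack's inequality in $U$ gives
$$G(w,z)\asymp u(z),\qquad w\in X\cup\{0\},\quad z\in\Omega\setminus U.\tag{4.1}$$

**Lemma 4.1.** *For large $R$, with constants independent of $R$, the following hold.*

*(a) The function $m$ is non-increasing, and $u\le3m(R/2)$ on $Y_R$.*

*(b) $e^{-\Lambda(R)}\le Cm(R/2)$.*

*(c) $m(R)-m(2R)\le Ce^{-\Lambda(R)}$ and $m(R)\le C\sqrt{\log R}\;e^{-\Lambda(R)}$.*

*Proof.* (a) Let $u_n$ be the potentials of $\mu$ in the domains of a smooth exhaustion, extended by zero. Since $V\ge0$, each $u_n$ is subharmonic on $\widehat{\mathbb C}\setminus X$. Its means over large circles are therefore non-increasing. The Poisson formula for $\{|z|>R/2\}$ bounds $u_n$ on $\{|z|\ge R\}$ by three times its mean over $|z|=R/2$. Now let $n\to\infty$.

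(b) Fix a smooth radial function $\chi\ge0$ that vanishes near $\{|z|\le1/2\}$ and equals $1$ near $\{|z|\ge1\}$. Fix also a smooth radial function $k\ge|\Delta\chi|$ supported in $\{1/2\le|z|\le1\}$. Define
$$v(w)=\chi(w/R)+R^{-2}\int_\Omega G(w,z)\,k(z/R)\,dA(z).$$
By (4.1) and (a), $v\le Cm(R/2)$ on $X$. In particular, $v$ is smooth and positive in $\Omega$. Moreover, $Lv\ge0$, and $v\ge1$ on $Y_R$.

On the other hand, $u\ge c$ on $X$ and $u\le3m(R/2)$ on $Y_R$. So Lemma 3.2 applies with $b=c/m(R/2)$, for a suitable $c>0$. It gives $e^{\Lambda(R)}\ge\cosh\Lambda(R)\ge c/m(R/2)$.

(c) Let $\nu_R$ be the restriction to $\Omega$ of normalized arc length on $|z|=R$. For $\varphi\in C_c^\infty(\Omega)$ and $0<r<R$, integration along radii and the Cauchy–Schwarz inequality give
$$\Big|\int\varphi\,d\nu_R-\int\varphi\,d\nu_r\Big|^2\le\frac{\log(R/r)}{2\pi}\,\mathcal E(\varphi).$$
For a small fixed $r$, the measure $\nu_r$ has finite energy. By (P2), it follows that
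$$I(\nu_R)\le C\log R,\qquad I(\nu_R-\nu_{2R})\le\frac{\log2}{2\pi}.$$
The measures $\nu_R$ and $\nu_{2R}$ are carried by the plate $Y_R$, and $I(\mu,\nu_R)=m(R)$. Both estimates now follow from (3.1). ∎

For $\alpha=-1$, the next lemma is essentially [5, Lemma 3.2].

**Lemma 4.2.** *Let $\Omega$ be hyperbolic, $\alpha\ge-1$ and $V=(\alpha+1)(\alpha+2)\lambda_\Omega^2$. Then $\operatorname{Hol}(\mathbb D,\Omega)\subseteq A^p_\alpha$ if and only if $\int^{+\infty}R^{p-1}m(R)\,dR<+\infty$.*

*Proof.* Put $s=\alpha+2$. Let $F\colon\mathbb D\to\Omega$ be a universal covering map with $F(0)=0$ and deck group $\Gamma$. Since $F$ is a local hyperbolic isometry, $G(F(\cdot),0)$ is a positive supersolution of $-\Delta+s(s-1)\lambda_{\mathbb D}^2$ with a unit pole at each point of $F^{-1}(0)$. It therefore dominates $\sum_{\gamma\in\Gamma}Q_s\circ\gamma$. This sum is $\Gamma$-invariant, so it descends to a positive fundamental solution on $\Omega$, which dominates $G(\cdot,0)$ by minimality. Thus
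$$G(w,0)=\sum_{F(z)=w}Q_s(z).$$

In Theorem A we may replace the weight by $Q_s$. Indeed, the two weights are comparable away from $0$, and both integrals converge near $0$. After a change of variables, the integral becomes
$$\int_\Omega|w|^{p-2}G(w,0)\,dA(w).$$
Its part over any bounded set is finite, so the lemma follows from (4.1). ∎

**Proof of Theorem 1.1.** If $\Omega$ is bounded, then $\Lambda(R)=+\infty$ for large $R$, and there is nothing to prove. Suppose next that $V=0$ and $\Omega$ is non-regular. The test functions of Subsection 2.3 show that every Hardy metric vanishes almost everywhere. By (2.1), $\Lambda(R)=0$, which agrees with $\mathrm h(\Omega)=0$.

In the remaining cases the Green function exists. The function $\Lambda(R)$ is non-decreasing, and a translation replaces it by a function lying between $\Lambda(R-C)$ and $\Lambda(R+C)$. We may therefore assume that $0\in\Omega$. By Lemma 4.2, we must show that (1.2) is equivalent to
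$$\int^{+\infty}R^{p-1}m(R)\,dR<+\infty.\tag{4.2}$$

Lemma 4.1(b) shows that (4.2) implies (1.2). Conversely, assume (1.2). By monotonicity, $e^{-\Lambda(R)}=O(R^{-p})$, so $m(R)\to0$ by the second estimate in Lemma 4.1(c). Summing the first estimate gives
$$m(R)\le C\sum_{j\ge0}e^{-\Lambda(2^jR)}.$$
Hence, for large $R_0$,
$$\int_{R_0}^{+\infty}R^{p-1}m(R)\,dR\le C\sum_{j\ge0}2^{-jp}\int_{R_0}^{+\infty}R^{p-1}e^{-\Lambda(R)}dR<+\infty .$$

Finally, (1.2) holds whenever $p<\liminf\Lambda(R)/\log R$, and it implies $e^{-\Lambda(R)}=O(R^{-p})$. This gives the formula for $\mathrm h(\Omega)$. ∎

**Remark 4.3.** Let $V=0$. Every Hardy metric satisfies $\int_E\rho^2dA\le\operatorname{cap}(E,\Omega)$ for all compact $E\subset\Omega$, where $\operatorname{cap}$ is the condenser capacity. Conversely, by Maz'ya's capacitary inequality [18, Chapter 2], this condition makes $\rho/2$ a Hardy metric. So the Hardy number of every domain is determined, within a factor $2$, by the metrics whose area is dominated by capacity.

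## 5. Proof of Theorem 1.2

Throughout this section $V=0$. The mutual energy of two distant plates is a small difference of Dirichlet integrals, so (2.2) does not control it directly. Theorem 1.3 removes this difficulty.

**Lemma 5.1.** *Let $f\colon\Omega\to\Omega'$ be a $K$-quasiconformal homeomorphism between regular domains, and let $X,Y\subset\Omega$ be disjoint plates. Then*
$$K^{-1}\Lambda_\Omega(X,Y)\le\Lambda_{\Omega'}(f(X),f(Y))\le K\Lambda_\Omega(X,Y).$$
*Equivalently, $f$ distorts $\operatorname{arcosh}(1/\kappa)$ by a factor of at most $K$.*

*Proof.* Let $\rho$ be a Hardy metric on $\Omega$, and put $\psi=K^{-1}\psi_\rho\circ f^{-1}$. For $\varphi\in C_c^\infty(\Omega')$, we use (2.2), then (1.1), then (2.2) again:
$$\int_{\Omega'}|\nabla\psi|^2\varphi^2dA\le\frac1K\int_\Omega\rho^2(\varphi\circ f)^2dA\le\frac1K\int_\Omega|\nabla(\varphi\circ f)|^2dA\le\int_{\Omega'}|\nabla\varphi|^2dA .$$
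Lemma 3.1 and Theorem 1.3(a), applied in $\Omega'$, give $\Lambda_{\Omega'}(f(X),f(Y))\ge d_\rho(X,Y)/K$. This proves the first inequality. The second follows by considering $f^{-1}$. ∎

The extremal domains are complements of concentric circles with small gaps. Such domains were used in [6, Section 5], where the radii are found by a continuity argument. A related simply connected domain appears in [16]. Theorem 1.1 allows an explicit computation.

**Lemma 5.2.** *Let $x_1\ge1$, $x_{n+1}-x_n\ge2$ and $t_n>0$. Suppose that $x_n/n^2\to\xi$ and $t_n/n\to\tau$, where $\xi,\tau\in(0,+\infty)$. Then*
$$\Omega=\mathbb C\setminus\bigcup_{n\ge1}\{e^{x_n+iy}:e^{-t_n}\le|y|\le\pi\}$$
*has Hardy number $\tau/\xi$.*

*Proof.* Take $X=\overline{D(0,1/2)}$ and write $\varepsilon_n=e^{-t_n}$. We work in the coordinate $\zeta=x+iy=\log z$ on the cylinder $\mathbb C/2\pi i\mathbb Z$. Condition (1.1) and the lengths of curves are conformally invariant.

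Put $\rho(\zeta)=1/|\zeta-x_n|$ on the disjoint annuli $\varepsilon_n<|\zeta-x_n|<1$, and $\rho=0$ elsewhere. A test function vanishes at two antipodal points of each circle $|\zeta-x_n|=r$ with $\varepsilon_n<r<1$. Wirtinger's inequality on the two half-circles shows that $\rho$ is a Hardy metric.

A curve from $X$ to $\{x\ge x_n+1\}$ passes through the first $n$ gaps, so it crosses each of the first $n$ annuli twice. Hence
$$\Lambda(e^{x_n+1})\ge2\sum_{j\le n}t_j=(\tau+o(1))n^2 .$$
Since $x_{n+1}/x_n\to1$, Theorem 1.1 gives $\mathrm h(\Omega)\ge\tau/\xi$.

For the upper bound, let $u$ and $m$ be as in Section 4. The function $u$ is positive and harmonic in $\Omega\setminus X$. Apply Harnack's inequality in the three discs $D(x_n-\frac12,\frac12)$, $D(x_n,\varepsilon_n)$ and $D(x_n+\frac12,\frac12)$, passing through the points $x_n\pm\varepsilon_n/2$. This gives
$$u(x_n+\tfrac12)\ge\frac{\varepsilon_n^2}{36}\,u(x_n-\tfrac12).$$
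On each of the circles $x=x_n\pm\frac12$, the values of $u$ are comparable, with absolute constants.

The function $x\mapsto m(e^x)$ is positive and affine on $(x_n,x_{n+1})$. Therefore
$$m(e^{x_{n+1}-1/2})\ge\frac{m(e^{x_n+1/2})}{2(x_{n+1}-x_n)}.$$
Combining these estimates, we obtain
$$-\log m(e^{x_n+1/2})\le2\sum_{j\le n}t_j+O(n\log n).$$
By Lemma 4.1(c), $\Lambda(e^{x_n+1/2})\le(\tau+o(1))n^2$. Thus $\mathrm h(\Omega)\le\tau/\xi$. ∎

**Proof of Theorem 1.2.** Boundedness and regularity are preserved by $f$ and $f^{-1}$. So we may assume that $\Omega$ and $\Omega'=f(\Omega)$ are unbounded and regular, and that $f(0)=0$. Use a closed disc $X$ in $\Omega$ and the plate $f(X)$ in $\Omega'$.

By (2.3), the set $\Omega'\cap\{|w|\ge CR^K\}$ is contained in $f(Y_R)$ for a suitable $C$ and all large $R$. Lemma 5.1 gives
$$\Lambda_{\Omega'}(CR^K)\ge\Lambda_{\Omega'}(f(X),f(Y_R))\ge K^{-1}\Lambda_\Omega(R).\tag{5.1}$$
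By Theorem 1.1, $\mathrm h(\Omega')\ge K^{-2}\mathrm h(\Omega)$. Applying this to $f^{-1}$ completes the proof of (1.3).

Now let $\Omega$ be the domain of Lemma 5.2 with $x_n=n^2$ and $t_n=pn$, so that $\mathrm h(\Omega)=p$. Put
$$x_1'=x_1,\qquad x_{n+1}'=x_n'+2+\frac{x_{n+1}-x_n-2}{K}.$$
Define a homeomorphism of the cylinder, for $\zeta=x+iy$ with $|y|\le\pi$, by
$$\zeta\mapsto\begin{cases}\zeta,&x\le x_1-1,\\[2pt] x_n'+(\zeta-x_n)\min\{|\zeta-x_n|,1\}^{K-1},&|x-x_n|\le1,\\[2pt] x_n'+1+(x-x_n-1)/K+iy,&x_n+1\le x\le x_{n+1}-1.\end{cases}$$
Each piece is a translation, a radial stretch or an affine stretch, with dilatation at most $K$. The map therefore defines a $K$-quasiconformal map $f$ of $\mathbb C$, equal to the identity near $0$.

The image $f(\Omega)$ is the domain of Lemma 5.2 with parameters $x_n'\sim n^2/K$ and $t_n'=Kpn$. Hence $\mathrm h(f(\Omega))=K^2p$. Replacing $K$ by $\sqrt{q/p}$ gives every $q\in[p,K^2p]$. For $q\in[p/K^2,p]$, interchange $p$ and $q$ and use the inverse map. ∎

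## 6. Applications to Discrete Iteration Theory

We first show how the main theorem of [6] follows from one explicit metric.

**Proposition 6.1.** *If $\Omega$ is a regular Koenigs domain and $V=0$, then $\Lambda(R)\ge\frac12\log R-C$ for large $R$. In particular, $\mathrm h(\Omega)\ge1/2$.*

*Proof.* After a translation, $\mathbb C\setminus\Omega$ contains a non-polar compact set $E\subseteq\overline{D(0,1/4)}$. It then contains $E-n$ for every $n\in\mathbb N$. Let $S=[-\frac12,\frac12]^2$ and $\varphi\in C_c^\infty(\Omega)$. The Poincaré inequality for functions vanishing on a set of positive capacity [18], together with the trace inequality, gives
$$\int_{n-1/2}^{n+1/2}\varphi(-r)^2dr\le C\int_{S-n}|\nabla\varphi|^2dA .$$
Summing with weights $n^{-1/2}$, we find a constant $C_0$, depending only on $E$, such that for every half-integer $r_0\ge3/2$,
$$\frac\pi2\int_{r_0}^{+\infty}\frac{\varphi(-r)^2}{\sqrt r}\,dr\le C_0\int_{|z|\ge r_0}\frac{|\nabla\varphi|^2}{\sqrt{|z|}}\,dA.\tag{6.1}$$

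Fix such an $r_0>C_0^2$. With $r=|z|$ and $\delta=r^{-1/2}$, define
$$\rho(z)^2=\frac{1-C_0\delta}{4(1+\delta)r^2}\quad(r\ge r_0),\qquad\rho(z)=0\quad(r<r_0).$$
Wirtinger's inequality, applied to $\varphi(re^{i\theta})-\varphi(-r)$ on $(-\pi,\pi)$, yields
$$\int_{-\pi}^\pi\varphi^2d\theta\le4(1+\delta)\int_{-\pi}^\pi(\partial_\theta\varphi)^2d\theta+2\pi\Big(1+\frac1\delta\Big)\varphi(-r)^2 .$$
Multiply by $r\rho^2$, integrate in $r$, and use (6.1). The result is
$$\int\rho^2\varphi^2dA\le\int_{|z|\ge r_0}(1-C_0\delta)|\nabla\varphi|^2dA+C_0\int_{|z|\ge r_0}\delta|\nabla\varphi|^2dA\le\mathcal E(\varphi).$$
So $\rho$ is a Hardy metric. Since $\rho=1/(2r)+O(r^{-3/2})$, the proposition follows. ∎

Koenigs domains arise in iteration through the following model theorem.

**Theorem B** ([8]; see [1, Theorem 4.6.8]). *Let $T$ be a parabolic self-map of $\mathbb D$. There is a holomorphic function $\sigma$ on $\mathbb D$, with $\sigma\circ T=\sigma+1$, such that:*

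*(i) the base space $\bigcup_{n\ge0}(\sigma(\mathbb D)-n)$ is the plane or a horizontal half-plane;*

*(ii) $\sigma$ is injective on a $T$-invariant subdomain of $\mathbb D$ that every orbit eventually enters.*

The function $\sigma$ is the *Koenigs map* of $T$, and $\sigma(\mathbb D)$ is the Koenigs domain of $T$. For these domains, a quasiconformal conjugacy costs only one power of $K$. No univalence is assumed in the next result.

**Theorem 6.2.** *Let $T_1,T_2$ be parabolic self-maps of $\mathbb D$, with Koenigs domains $\Omega_1,\Omega_2$. Suppose that $g\circ T_1=T_2\circ g$ for a $K$-quasiconformal homeomorphism $g$ of $\mathbb D$. Then*
$$K^{-1}\,\mathrm h(\Omega_1)\le\mathrm h(\Omega_2)\le K\,\mathrm h(\Omega_1).$$
*The factor $K$ cannot be replaced by a smaller one.*

*Proof.* Let $\sigma_1,\sigma_2$ be the Koenigs maps. By (ii), $\sigma_j(z)=\sigma_j(w)$ if and only if $T_j^n(z)=T_j^n(w)$ for some $n$. It follows that
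$$f(\sigma_1(z)-n)=\sigma_2(g(z))-n,\qquad z\in\mathbb D,\quad n\ge0,$$
is a well-defined bijection between the base spaces. Its inverse is obtained in the same way from $g^{-1}$. Moreover, $f(\zeta+1)=f(\zeta)+1$ and $f(\Omega_1)=\Omega_2$.

Locally, and up to translations, $f$ is $\sigma_2\circ g$ composed with the inverse branch of $\sigma_1$ given by (ii). Being injective, $f$ is therefore $K$-quasiconformal. In particular, the base spaces are both planes or both half-planes. In the second case, $f$ fixes the boundary point $\infty$, because $f(\zeta+n)=f(\zeta)+n$, and we extend it by reflection.

We now have a $K$-quasiconformal map of $\mathbb C$ with $f(n)-f(0)=n$ for all $n\in\mathbb N$. The second inequality in (2.3) gives $|f(z)|=O(|z|)$ as $z\to\infty$. If $\Omega_1$ is non-regular, both Hardy numbers vanish. Otherwise (5.1) holds with $CR$ in place of $CR^K$, so $\mathrm h(\Omega_2)\ge K^{-1}\mathrm h(\Omega_1)$. The other inequality follows by symmetry.

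For sharpness, take $\Omega_1=\{z:|\arg z|<\theta\}$ with $0<\theta<\pi/2$. Let $f(x+iy)=x+iKy$ and $\Omega_2=f(\Omega_1)$. If $\sigma_j$ is a Riemann map onto $\Omega_j$, the parabolic maps $T_j=\sigma_j^{-1}(\sigma_j+1)$ are conjugate by the $K$-quasiconformal map $\sigma_2^{-1}\circ f\circ\sigma_1$. A sector of opening $\beta$ has Hardy number $\pi/\beta$ [12]. Hence
$$\frac{\mathrm h(\Omega_1)}{\mathrm h(\Omega_2)}=\frac{\arctan(K\tan\theta)}{\theta}\longrightarrow K\qquad\text{as }\theta\to0 .\qquad∎$$
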